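\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{An Exact Criterion for the Duality of Codes Supported on
Lattices, with Applications to Sum-Rank and Poset Metrics}}
\author{Claude}
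\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ravagnani proved that composing a regular support on a finite abelian group
with the rank function of its lattice gives a weight with invertible
MacWilliams identities. We replace this sufficient condition by a necessary and
sufficient one, and the rank function by any strictly increasing function on the
lattice. For a surjective support, the resulting weight has invertible
MacWilliams identities, with respect to any weight on the character group, if
and only if the function satisfies a counting condition that we call
equitability. The condition is sufficient for all supports and all functions,
and it gives a product formula for the Krawtchouk matrices. We derive three
consequences. We determine the coarsest refinement of the sum-rank weight that
has invertible MacWilliams identities, and with it the coherent closure of every
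sum-rank-metric graph. We classify regular weights, which turn out to be stacks
of Hamming, rank and net weights. Finally, we characterize the Fourier-reflexive
weighted poset metrics for all posets and all positive real weights, extending a
theorem of Xu, Kan and Han on hierarchical posets with integer weights.
\end{abstract}

\section*{Introduction and motivations}

A weight on a finite abelian group $G$ has invertible MacWilliams identities
when its level sets form a Fourier-reflexive partition of $G$, or equivalently
a translation association scheme \cite{del,heide}. This is a condition on
character sums, and one would like to read it off from the combinatorial data
that define the weight. Many weights of Coding Theory have the form
$w\circ\sigma$, where $\sigma$ sends a group element to its support in a lattice
and $w$ measures the support. Ravagnani \cite[Theorem~29]{rav} showed that
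invertible identities exist, and computed their coefficients, when $w$ is the
rank function of a graded lattice and both the lattice and $\sigma$ satisfy a
list of regularity axioms.

Later results that decide whether such identities exist treat particular
families. For poset metrics, following work of Kim and Oh \cite{kimoh} and of
Pinheiro and Firer \cite{pf}, Xu, Kan and Han \cite{xkh1} proved the conjecture
of Gluesing-Luerssen that reflexivity forces the poset to be hierarchical. For
weighted poset metrics they gave a sufficient condition, and proved it necessary
for hierarchical posets with integer weights \cite{xkh2}. In \cite{xkh3} they
obtained reflexive partitions from submodule lattices, and non-reflexive ones
from the rank over chain rings. Choi, Hyun, Kim and Oh \cite{choi} studied
general equivalence relations on the ideals of a poset. Their characterization
is phrased in terms of the identities themselves, and they make it explicit for
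three kinds of relations.

Here we give a single counting criterion. It applies to every surjective support
and every strictly increasing $w$, and it assumes nothing about the weight on
the character group. The paper is organized as follows.

Sections \ref{s:groups} and \ref{s:supports} contain the background and the
definition of an equitable labelling of a lattice.

In Section \ref{s:main} we prove the main result, Theorem \ref{main}: the weight
$w\circ\sigma$ is reflexive if and only if $w$ is equitable. Sufficiency follows
by adapting the argument of \cite{rav}, and it contains
\cite[Theorem~29]{rav}. Necessity is the substantial part. We derive it from
Delsarte's inequalities alone, by showing that they force a certain block
triangular idempotent matrix to be block diagonal.

In Section \ref{s:closure} we show that the coarsest reflexive refinement of a
weight can be computed inside the lattice, and we compute it for the sum-rank
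metric. This determines, for all parameters, the coherent closure studied by
Abiad, Gavrilyuk, Khramova and Ponomarenko \cite{agkp}.

In Section \ref{s:regular} we return to the rank function. We prove the converse
of Ravagnani's theorem for surjective supports, and we classify the weights of
all regular supports, surjective or not. The theorem of \cite{xkh1} quoted above
is the case of a distributive lattice.

In Section \ref{s:poset} we prove that the sufficient condition of \cite{xkh2}
is necessary for every weighted poset.

\section{Groups, Partitions, and Weights}\label{s:groups}

Throughout, $G$ is a non-trivial finite abelian group and $\hat G$ is its
character group. A \textbf{code} is a subgroup $\mC\subseteq G$, and its
\textbf{dual} $\mC^*\subseteq\hat G$ consists of the characters that are trivial
on $\mC$. The \textbf{Fourier transform} of $f:G\to\C$ is
$\hat f(\chi):=\sum_{g}f(g)\chi(g)$. It is a scalar multiple of a unitary map.
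Functions on $\hat G$ are transformed in the same way, and transforming twice
sends $f$ to $g\mapsto|G|f(-g)$.

A \textbf{weight} is any function $\omega$ on $G$ or on $\hat G$. We write
$\mP(\omega)$ for the partition into its level sets, and $W_a(\mC,\omega)$ for
the number of elements of weight $a$ in $\mC$. These numbers form the
\textbf{$\omega$-distribution} of $\mC$. For a partition $\mP$, let $V(\mP)$ be
the space of complex functions that are constant on its blocks, and put
$V(\omega):=V(\mP(\omega))$.

\begin{definition}
Let $\omega$ and $\tau$ be weights on $G$ and $\hat G$. Following \cite{rav},
the pair $(\omega,\tau)$ is \textbf{compatible} if for every $b$ the sum
$\sum_{\tau(\chi)=b}\chi(g)$ depends only on $a=\omega(g)$. Its value is the
\textbf{Krawtchouk coefficient} $K(\omega,\tau)(a,b)$. Exchanging the two groups
defines the compatibility of $(\tau,\omega)$ and the coefficients
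$K(\tau,\omega)(a,b)$.
\end{definition}

Thus $(\omega,\tau)$ is compatible if and only if the Fourier transform maps
$V(\tau)$ into $V(\omega)$. By orthogonality of characters, every code satisfies
\begin{equation}\label{poisson}
|\mC|\,W_b(\mC^*,\tau)=\sum_{g\in\mC}\ \sum_{\tau(\chi)=b}\chi(g).
\end{equation}
For a compatible pair the right-hand side equals
$\sum_aK(\omega,\tau)(a,b)\,W_a(\mC,\omega)$, and (\ref{poisson}) is the
MacWilliams identity.

\begin{definition}
A partition $\mP$ of $G$ is \textbf{(Fourier-)reflexive} if the Fourier
transform maps $V(\mP)$ onto $V(\mQ)$ for some partition $\mQ$ of $\hat G$. A
weight $\omega$ is \textbf{reflexive} if $\mP(\omega)$ is.
\end{definition}

This agrees with the usual definition by \cite[Theorem 2.4]{heide}.

\begin{remark}\label{schur}
The spaces $V(\mQ)$ are exactly the unital subalgebras for the pointwise product.
Hence $\mP$ is reflexive if and only if $V(\mP)$ is also a unital algebra for
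convolution. Being a unital algebra for both products is preserved by
intersections. Therefore every partition of $G$ has a coarsest reflexive
refinement, which we call its \textbf{reflexive closure}.
\end{remark}

\section{Supports and Equitable Labellings}\label{s:supports}

In this section we fix the class of weights to be studied. We keep the four
structural axioms of \cite[Definition 20]{rav} and drop all of its regularity
requirements.

\begin{definition}
Let $(L,\le,\wedge,\vee)$ be a finite lattice with least element $0_L$. For a
map $\sigma:G\to L$ and $S\in L$, put $G(S):=\{g\in G:\sigma(g)\le S\}$. We call
$\sigma$ a \textbf{support} if the following hold for all $g,g'\in G$ and
$S,T\in L$.
\begin{enumerate}[label=(\Alph*)]\setlength\itemsep{0em}
\item $\sigma(g)=0_L$ if and only if $g=0$.
\item $\sigma(-g)=\sigma(g)$.
\item $\sigma(g+g')\le\sigma(g)\vee\sigma(g')$.
\item $G(S\vee T)=G(S)+G(T)$.
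\end{enumerate}
\end{definition}

Each $G(S)$ is a subgroup, and $G(S\wedge T)=G(S)\cap G(T)$. By (D), for each
$\chi\in\hat G$ there is a largest $S$ with $\chi\in G(S)^*$. It is the
\textbf{dual support} $\sigma^*(\chi)$ of \cite{rav}, and clearly
$\sigma^*(\chi^{-1})=\sigma^*(\chi)$. Let $e_S$ be the indicator function of
$G(S)$. Then
\begin{equation}\label{ehat}
e_S(g)=\begin{cases}1&\text{if }\sigma(g)\le S,\\0&\text{otherwise,}\end{cases}
\qquad
\hat e_S(\chi)=\begin{cases}|G(S)|&\text{if }S\le\sigma^*(\chi),\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{basis}
The functions $e_S$ span $V(\sigma)$, and the Fourier transform maps $V(\sigma)$
onto $V(\sigma^*)$. If $\sigma$ is surjective, then the $e_S$ form a basis of
$V(\sigma)$ and $\sigma^*$ is surjective.
\end{lemma}

\begin{proof}
By (\ref{ehat}) and M\"obius inversion, the $e_S$ span $V(\sigma)$ and the
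$\hat e_S$ span $V(\sigma^*)$. Hence these spaces have the same dimension, that
is, $|\sigma(G)|=|\sigma^*(\hat G)|$. If $\sigma$ is surjective, this dimension
is $|L|$.
\end{proof}

\begin{example}[Poset support]\label{exposet}
Let $\Omega$ be a finite poset and $G=\prod_{x\in\Omega}H_x$, where $H_x$ is an
abelian group of order $h_x\ge2$. Write $\gen A$ for the order ideal generated
by $A\subseteq\Omega$. Then $\sigma(g):=\gen{\{x:g_x\ne0\}}$ is a surjective
support with values in the lattice of ideals of $\Omega$.
\end{example}

\begin{example}[Sum-rank support]\label{exsr}
Let $G=\prod_{i=1}^t\F_q^{k_i\times m_i}$, and let $L$ be the product of the
subspace lattices of the $\F_q^{k_i}$. Sending a tuple of matrices to the tuple
of their column spaces gives a support. It is surjective when $k_i\le m_i$ for
all $i$, which can be arranged by transposing blocks. Composing it with the rank
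function of $L$ gives the \textbf{sum-rank weight} $\sum_i\rk(M_i)$.
\end{example}

\begin{example}[Module support]
Let $M$ be a finite module over a ring, and let $G=M^m$. The submodule generated
by the entries of a tuple defines a support. It is surjective as soon as every
submodule of $M$ can be generated by $m$ elements.
\end{example}

\begin{definition}
Let $\sigma:G\to L$ be a support. A \textbf{labelling} is a map $w$ from $L$
onto a set $X$. It induces the weights $\omega:=w\circ\sigma$ on $G$ and
$\omega^*:=w\circ\sigma^*$ on $\hat G$. We call $w$ \textbf{increasing} if $X$
has a total order such that $S<T$ implies $w(S)<w(T)$. We call $w$
\textbf{equitable} if, for all $a,b\in X$, the numbers
\begin{gather*}
\gamma(a):=|G(S)|,\\
U(a,b):=|\{R\ge S:w(R)=b\}|,\qquad D(a,b):=|\{R\le S:w(R)=b\}|
\end{gather*}
do not depend on the choice of $S\in w^{-1}(a)$. In this case $U$, $D$ and
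$\Gamma:=\operatorname{diag}(\gamma(a))$ are regarded as $X\times X$ matrices.
\end{definition}

The name is borrowed from the equitable partitions of graph theory \cite{gr}.
Observe that the orbits of any group of automorphisms of $L$ that preserves
$S\mapsto|G(S)|$ define an equitable labelling.

In this language, a support is \textbf{regular} in the sense of \cite{rav} if
$L$ is graded, its rank function $\rho$ is equitable, and for $S\le T$ the
M\"obius function $\mu(S,T)$ depends only on $\rho(S)$ and $\rho(T)$.

\section{Compatible Weights and Equitable Labellings}\label{s:main}

In this section we prove the criterion. We begin with sufficiency, which needs
no further hypothesis on the support or on the labelling.

\begin{proposition}\label{suff}
Let $\sigma$ be a support and $w$ an equitable labelling. Then $U$ and $D$ are
invertible over the integers, both $(\omega^*,\omega)$ and $(\omega,\omega^*)$
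are compatible, and $\omega$ is reflexive. For all attained weights $a$ and $b$,
$$K(\omega^*,\omega)(a,b)=(D\,\Gamma\,U^{-1})(a,b),\qquad
K(\omega,\omega^*)(a,b)=|G|\,(U\,\Gamma^{-1}D^{-1})(a,b).$$
\end{proposition}

\begin{proof}
The operator on $\C^L$ that sends $f$ to $S\mapsto\sum_{R\ge S}f(R)$ is
unipotent. It preserves the space of functions that factor through $w$, where it
acts by the matrix $U$. So $U$ is a unipotent integer matrix, and likewise $D$.

Let $x_c$ and $y_c$ be the indicator functions, possibly zero, of
$\{\omega=c\}$ and $\{\omega^*=c\}$. For $b\in X$, (\ref{ehat}) gives
$$\sum_{w(R)=b}e_R=\sum_{c}U(c,b)\,x_c,\qquad
\sum_{w(R)=b}\hat e_R=\gamma(b)\sum_cD(c,b)\,y_c.$$
Transforming the first equation and evaluating at a character $\chi$ with
$\omega^*(\chi)=a$, we get $\sum_c\hat x_c(\chi)U(c,b)=D(a,b)\gamma(b)$. Thus
$(\hat x_c(\chi))_c$ is row $a$ of $D\Gamma U^{-1}$. Transforming the second
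equation and evaluating at $g$ with $\omega(g)=a$, we get
$\gamma(b)\sum_c\hat y_c(g)D(c,b)=|G|\,U(a,b)$. Thus $(\hat y_c(g))_c$ is row
$a$ of $|G|U\Gamma^{-1}D^{-1}$. In particular the Fourier transforms inject
$V(\omega)$ and $V(\omega^*)$ into each other, so $\omega$ is reflexive.
\end{proof}

\begin{remark}
For a regular support of rank $r$ and $w=\rho$, M\"obius inversion gives
$U^{-1}(s,j)=\mu(s,j)U(s,j)$, and the dual weight of \cite{rav} is
$r-\omega^*$. Proposition \ref{suff} then becomes \cite[Theorem~29]{rav}. Other
known cases are the identity labelling of a lattice of subgroups \cite{ali}, and
orbit labellings of ideals \cite{choi} and of submodules \cite{xkh3}.
\end{remark}

\begin{notation}
Let $\Pi$ be the orthogonal projection of $\C^G$ onto $V(\omega)$. It averages a
function over each level set of $\omega$. In particular,
\begin{equation}\label{avg}
(\Pi e_S)(g)=\frac{W_a(G(S),\omega)}{W_a(G,\omega)},\qquad\text{where }
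a=\omega(g).
\end{equation}
\end{notation}

The following is our main result. Condition \ref{m5} says that the codes $G(S)$
satisfy Delsarte's inequalities \cite{del}, in a form that makes sense even when
there is no association scheme.

\begin{theorem}\label{main}
Let $\sigma:G\to L$ be a surjective support and $w$ an increasing labelling. The
following are equivalent.
\begin{enumerate}[label=(\arabic*)]\setlength\itemsep{0em}
\item\label{m1} The labelling $w$ is equitable.
\item\label{m2} The pair $(\omega,\omega^*)$ is compatible.
\item\label{m3} The pair $(\omega^*,\omega)$ is compatible.
\item\label{m4} The weight $\omega$ is reflexive.
\item\label{m5} For all $S\in L$, the Fourier transform of $\Pi e_S$ is
non-negative.
\end{enumerate}
If $G$ is an $\F_q$-vector space and every $G(S)$ is a subspace, they are also
equivalent to the following.
\begin{enumerate}[label=(\arabic*),start=6]
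\item\label{m6} If two $\F_q$-linear codes have the same $\omega$-distribution,
then their duals have the same $\omega^*$-distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{suff} gives \ref{m1}$\Rightarrow$\ref{m2}. By Lemma
\ref{basis}, both $V(\omega)$ and $V(\omega^*)$ have dimension $|X|$. So if the
Fourier transform maps one of them into the other, it maps it onto the other.
Both spaces are preserved by the double transform, and therefore
\ref{m2}$\Rightarrow$\ref{m3}$\Rightarrow$\ref{m4}.

Assume \ref{m4}, and let $V(\mQ)$ be the transform of $V(\omega)$. Since the
transform is a multiple of a unitary map, $\widehat{\Pi e_S}$ is the orthogonal
projection of $\hat e_S$ onto $V(\mQ)$. It is obtained by averaging the
non-negative function $\hat e_S$ over the blocks of $\mQ$, which proves
\ref{m5}.

We now prove \ref{m5}$\Rightarrow$\ref{m1}. Identify $X$ with an interval of
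integers so that $S<T$ implies $w(S)<w(T)$, and put
$$L_a:=w^{-1}(a),\qquad n(S):=|\sigma^{-1}(S)|>0,\qquad v_a:=W_a(G,\omega).$$
As $V(\omega)\subseteq V(\sigma)$, Lemma \ref{basis} gives a unique real matrix
$Q$ with
$$\Pi e_S=\sum_{T\in L}Q(S,T)\,e_T\qquad\text{for all }S\in L.$$
From $\Pi^2=\Pi$ we get $Q^2=Q$. Let $Q_{ab}$ be the block of $Q$ with rows in
$L_a$ and columns in $L_b$.

\smallskip
\emph{Step 1: $Q$ is block triangular with positive diagonal blocks.}
Let $S\in L_a$ and $R\in L$. Evaluating (\ref{avg}) at an element of support $R$
gives
$$\sum_{T\ge R}Q(S,T)=\frac{W_{w(R)}(G(S),\omega)}{v_{w(R)}}.$$
Since $w$ is increasing, the right-hand side is $0$ if $w(R)>a$, and it is
$n(S)/v_a$ if $w(R)=a$. Descending induction on $w(R)$ yields
\begin{equation}\label{diag}
Q(S,R)=0\ \text{ if }w(R)>a,\qquad Q(S,R)=n(S)/v_a\ \text{ if }w(R)=a.
\end{equation}
Hence $Q_{ab}=0$ for $b>a$, and each $Q_{aa}$ is an idempotent matrix with
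strictly positive entries.

\smallskip
\emph{Step 2: $Q$ is block diagonal.}
Suppose not. Let $b$ be minimal such that $Q_{ab}\ne0$ for some $a>b$, and then
let $a>b$ be minimal with this property. Take $S\in L_a$ and $T\in L_b$. By
Lemma \ref{basis} there is a character $\chi$ with $\sigma^*(\chi)=T$. Every
$R<T$ has $w(R)<b$, so $Q(S,R)=0$ by the choice of $b$. Thus \ref{m5} and
(\ref{ehat}) give
$$0\le\widehat{\Pi e_S}(\chi)=\sum_{R\le T}Q(S,R)\,|G(R)|=Q(S,T)\,|G(T)|.$$
So all entries of $Q_{ab}$ are non-negative. By the choice of $a$ we have
$Q_{cb}=0$ for $b<c<a$, and therefore
$$Q_{ab}=\sum_{c=b}^aQ_{ac}Q_{cb}=Q_{ab}Q_{bb}+Q_{aa}Q_{ab}.$$
Multiplying on the right by the idempotent $Q_{bb}$ gives
$Q_{aa}Q_{ab}Q_{bb}=0$. This is impossible, because the outer factors have
positive entries and the middle factor is non-negative and non-zero.

\smallskip
\emph{Step 3: $w$ is equitable.}
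By Step 2 and (\ref{diag}), $\Pi e_S=\frac{n(S)}{v_a}\sum_{T\in L_a}e_T$ for
$S\in L_a$. The set $\{0\}$ is a level set of $\omega$, so $(\Pi e_S)(0)=1$.
Hence $n(S)=v_a/|L_a|=:n_a$, and
\begin{equation}\label{mean}
\Pi e_S=\frac1{|L_a|}\sum_{T\in L_a}e_T\qquad\text{for all }S\in L_a.
\end{equation}
In particular $\sum_{T\in L_a}e_T\in V(\omega)$. Its value at an element of
support $R$ is $|\{T\in L_a:T\ge R\}|$, so this number depends only on $a$ and
$w(R)$. Next, the right-hand side of (\ref{mean}) depends only on $a$. By
(\ref{avg}), the number
$$W_b(G(S),\omega)=n_b\,|\{R\in L_b:R\le S\}|$$
depends only on $a$ and $b$. Summing over $b$ shows that $|G(S)|$ depends only
on $a$. This proves \ref{m1}.

\smallskip
Finally, consider the linear case. Identity (\ref{poisson}) gives
\ref{m2}$\Rightarrow$\ref{m6}. For the converse we test on one-dimensional
codes, as in \cite{choi,xkh2}. The function
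$\varphi_b(g):=\sum_{\omega^*(\chi)=b}\chi(g)$ lies in $V(\sigma)$ by Lemma
\ref{basis}. For $g\ne0$, all non-zero elements of $\mC=\F_q\,g$ have support
$\sigma(g)$. So the $\omega$-distribution of $\mC$ depends only on $\omega(g)$,
and (\ref{poisson}) reads
$q\,W_b(\mC^*,\omega^*)=\varphi_b(0)+(q-1)\varphi_b(g)$. By \ref{m6},
$\varphi_b(g)$ depends only on $\omega(g)$, which is \ref{m2}.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{main} can be omitted.
\begin{enumerate}\setlength\itemsep{0em}
\item In Example \ref{exsr} take $G=\F_2^{2\times1}\times\F_2^{2\times1}$ and
$w=\rho$. The support is not surjective. The weight is the Hamming weight on two
symbols, which is reflexive. However $\rho$ is not equitable, as an element of
rank $2$ may lie above two or three atoms.
\item On $\F_2^2$ with the Hamming support, the labelling $w(S)=\min\{|S|,1\}$
is only weakly increasing. It induces the reflexive partition
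$\{\{0\},G\setminus\{0\}\}$, but it does not determine $|G(S)|$.
\end{enumerate}
In particular, Theorem \ref{main} does not apply to the rank over chain rings
treated in \cite{xkh3}, which is only weakly increasing. On the other hand, by
Theorem \ref{class} below, surjectivity excludes none of the partitions that
come from regular supports.
\end{remark}

\section{Reflexive Closures and the Sum-Rank Metric}\label{s:closure}

When a weight is not reflexive, one can ask for the least additional information
that restores invertible MacWilliams identities. In this section we answer this
question. We say that a labelling $w'$ \textbf{refines} $w$ if $w$ factors
through $w'$.

\begin{corollary}\label{closure}
Let $\sigma$ be a surjective support and $w$ an increasing labelling. Then $w$
has a coarsest equitable refinement $\bar w$, and the reflexive closure of
$\mP(\omega)$ is $\mP(\bar w\circ\sigma)$.
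\end{corollary}

\begin{proof}
By Lemma \ref{basis}, $\mP(\sigma)$ is a reflexive refinement of $\mP(\omega)$.
So the closure has the form $\mP(\bar w\circ\sigma)$ for a labelling $\bar w$
that refines $w$. A refinement of an increasing labelling is increasing, hence
$\bar w$ is equitable by Theorem \ref{main}. If $w'$ is any equitable refinement
of $w$, then $\mP(w'\circ\sigma)$ is reflexive by Proposition \ref{suff}. It
therefore refines the closure, and $w'$ refines $\bar w$.
\end{proof}

Thus the closure can be found without characters: starting from the level sets
of $w$, one splits classes according to the three counts until nothing changes.

The sum-rank weight has no MacWilliams identity in general, while the list of
the ranks of the blocks has one \cite{bgr}. The next result identifies exactly
which part of that list is needed.

\begin{theorem}\label{sumrank}
Let $G=\prod_{i=1}^t\F_q^{k_i\times m_i}$ with $1\le k_i\le m_i$. Two tuples of
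matrices lie in the same block of the reflexive closure of the sum-rank
partition if and only if they have the same multiset of triples
$(k_i,m_i,\rk(M_i))$, $1\le i\le t$.
\end{theorem}

\begin{proof}
We use Example \ref{exsr} with $w=\rho$. For $S=(S_1,\dots,S_t)\in L$ put
$s_i:=\dim S_i$. The multiset of the triples $(k_i,m_i,s_i)$ labels the orbits
of the group generated by the $\mathrm{GL}_{k_i}(\F_q)$ and the permutations of
blocks of equal shape. So it is an equitable refinement of $\rho$. By Corollary
\ref{closure}, it remains to show that $\bar w(S)$ determines this multiset.

Call a function or a property on $L$ \emph{invariant} if it is determined by
$\bar w$. The functions $\rho(S)$ and $|G(S)|$ are invariant. So is the number
of elements below $S$, or above $S$, with a given invariant property. In
particular the number $\sum_i{s_i\brack1}_q$ of atoms below $S$ is invariant.

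Call $S$ \emph{pure} if exactly one $s_i$ is non-zero. We have
${a\brack1}_q+{b\brack1}_q<{a+b\brack1}_q$ for $a,b\ge1$. Hence $S\ne0_L$ is
pure if and only if it lies above ${\rho(S)\brack1}_q$ atoms, and purity is
invariant. Suppose that $S$ is pure with $s_i\neq0$. Then
$|G(S)|=q^{m_i\rho(S)}$, and $k_i$ is the largest rank of a pure element above
$S$. So being pure of rank $d$ in a block of shape $k\times m$ is an invariant
property. Counting such elements below an arbitrary $S$, we find that
$$\sum_{i\,:\,(k_i,m_i)=(k,m)}{s_i\brack d}_q$$
is invariant for $1\le d\le k$. By descending induction on $d$, these sums
determine the number of blocks of shape $k\times m$ with $s_i=d$.
\end{proof}

\begin{remark}
The sum-rank-metric graph joins two elements of $G$ whose difference has
sum-rank one. Its coherent closure is a fusion of the direct product of the $t$
bilinear forms schemes, and \cite{agkp} gives a sufficient condition for
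equality in terms of eigenvalues; see \cite{cggp} for general Cartesian
products. The coherent algebra of this Cayley graph lies in the group algebra
and contains the distance relations, and the graph distance is the sum-rank
distance. By Remark \ref{schur}, the coherent closure is therefore the
translation scheme of the partition in Theorem \ref{sumrank}. It is the full
direct product if and only if the shapes $(k_i,m_i)$ are pairwise distinct.
\end{remark}

\section{Classification of Regular Supports}\label{s:regular}

In this section the labelling is the rank function. We show that for surjective
supports the axioms of \cite{rav} are necessary, and we list the weights that
they produce.

\begin{notation}
A \textbf{lattice of subgroups} of $G$ is a family $\Lambda$ of subgroups that
contains $0$ and $G$ and is closed under sum and intersection. It is modular,
hence graded. Sending $g$ to the smallest member that contains it defines a
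support $\sigma_\Lambda$. We write $\omega_\Lambda(g)$ for the rank of
$\sigma_\Lambda(g)$ in $\Lambda$.
\end{notation}

\begin{definition}
A lattice of subgroups of a group $B$ is a \textbf{layer} if, up to a group
isomorphism, it has one of the following types.
\begin{itemize}\setlength\itemsep{0em}
\item \textbf{Hamming type:} $B=A_1\oplus\dots\oplus A_k$ with $k\ge1$ and
$|A_1|=\dots=|A_k|\ge2$, and the members are the partial sums.
\item \textbf{Rank type:} $B=\F_q^k\otimes\F_q^m$ with $k\ge3$ and $m\ge1$, and
the members are the $E\otimes\F_q^m$ for the subspaces $E\subseteq\F_q^k$.
\item \textbf{Net type:} $|B|=h^2$ with $h\ge2$, and the members are $0$, $B$
and $t\ge3$ subgroups of order $h$ with pairwise trivial intersections.
\end{itemize}
A lattice $\Lambda$ of subgroups of $G$ is \textbf{layered} if it contains a
chain $0=G_0\subsetneq\dots\subsetneq G_\ell=G$ such that every member lies
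between $G_{i-1}$ and $G_i$ for some $i$, and $\Lambda$ induces a layer on each
$G_i/G_{i-1}$.
\end{definition}

The weights of the first two types are the Hamming weight and the matrix rank.
The third type describes a translation net \cite{sprague}. There, a non-zero
element has weight $1$ if it lies in one of the $t$ subgroups, and weight $2$
otherwise. In a layered lattice, the weight of $g\in G_i\setminus G_{i-1}$ is
the rank of $G_{i-1}$ plus the weight of $g+G_{i-1}$ in its layer.

\begin{lemma}\label{layered}
Let $\Lambda$ be a lattice of subgroups of $G$ in which members of equal rank
have equal $\omega_\Lambda$-distributions. Then $\Lambda$ is layered.
\end{lemma}

\begin{proof}
All atoms have the same order $h$. A member $B$ contains
$W_1(B,\omega_\Lambda)/(h-1)$ atoms, and this number depends only on its rank.
Let $G_1$ be the sum of all atoms, and let $k$ be its rank. A member of rank $k$
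contains all atoms, so it equals $G_1$. Hence every maximal chain passes through
$G_1$, and every member is comparable with $G_1$. For $g\notin G_1$, the weight
of $g+G_1$ in the induced lattice on $G/G_1$ is $\omega_\Lambda(g)-k$. So that
lattice inherits the hypothesis. By induction on $|G|$, it suffices to show that
the members contained in $G_1$ form a layer.

Adding atoms one at a time, we can write $G_1=A_1\oplus\dots\oplus A_k$ with
atoms $A_i$, and we can find in $\Lambda$ a direct complement in $G_1$ of any
member contained in $G_1$. Every member $B\subseteq G_1$ is a sum of atoms.
Indeed, if $B'$ is the sum of the atoms in $B$ and $C$ is a complement of $B'$,
then $B=B'\oplus(B\cap C)$ and $B\cap C$ contains no atom. We also need the
following fact.
\begin{quote}
$(\dagger)$ Let $\Theta$ be a set of atoms that contains $A_1,\dots,A_k$, and
contains all atoms of $A+A'$ whenever $A,A'\in\Theta$. Then $\Theta$ contains
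every atom.
\end{quote}
To see this, let $B$ be an atom and let $j$ be minimal with
$B\subseteq A_1+\dots+A_j$. If $B\ne A_j$, then
$B':=(B+A_j)\cap(A_1+\dots+A_{j-1})$ is an atom by modularity, and
$B\subseteq B'+A_j$. Induction on $j$ proves $(\dagger)$.

If $k=1$ we have Hamming type. Otherwise all members of rank $2$ contain the
same number $t\ge2$ of atoms. If $t=2$, then by $(\dagger)$ the $A_i$ are the
only atoms, and we have Hamming type again. If $t\ge3$ and $k=2$ we have net
type.

Assume $t,k\ge3$. We use the classical coordinatization argument of von Neumann
and Baer \cite{baer,vn}. For $i\ne j$ and a homomorphism $f:A_i\to A_j$, put
$[f]_{ij}:=\{a-f(a):a\in A_i\}$, and let $F_{ij}$ be the set of those $f$ with
$[f]_{ij}\in\Lambda$. The atoms of $A_i+A_j$ other than $A_j$ are complements of
$A_j$, so they are exactly the $[f]_{ij}$ with $f\in F_{ij}$. Thus
$|F_{ij}|=q:=t-1$. If $f\in F_{ij}$ is non-zero, then $[f]_{ij}\cap A_i=0$. So
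$f$ is bijective, and $f^{-1}\in F_{ji}$. For distinct $i,j,l$ we have
\begin{equation}\label{comp}
([f]_{ij}+[f']_{jl})\cap(A_i+A_l)=[f'\circ f]_{il}.
\end{equation}
Identify each $A_j$, $j\neq1$, with $A:=A_1$ by a non-zero element of $F_{1j}$.
By (\ref{comp}), every $F_{ij}$ contains the identity. Composing with the
identity gives $F_{ij}\subseteq F_{il}$ and $F_{jl}\subseteq F_{il}$ for
distinct $i,j,l$. Hence all the $F_{ij}$ are one set
$F\subseteq\operatorname{End}(A)$, which is closed under composition. It is also
closed under addition. Indeed, for $f,f'\in F$ the lattice contains
$$C:=([\mathrm{id}]_{12}+A_3)\cap([f]_{13}+A_2)=\{(a,-a,-f(a)):a\in A\},$$
and $(C+[f']_{23})\cap(A_1+A_3)=[f+f']_{13}$. So $F$ is a finite division ring,
and $F\cong\F_q$ by Wedderburn's theorem. Consequently $A\cong\F_q^m$ and
$G_1=\F_q^k\otimes A$. For $v\in\F_q^k$ with $v_i=1$, the subgroup
$$v\otimes A=\bigcap_{j\ne i}\Big([-v_j]_{ij}+\sum_{l\ne i,j}A_l\Big)$$
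is a member of order $h$, hence an atom. The sum of two distinct atoms of this
form contains $q+1=t$ atoms of this form. By $(\dagger)$ there are no other
atoms, and we have rank type.
\end{proof}

\begin{theorem}\label{class}
Let $\sigma:G\to L$ be a support, where $L$ is graded with rank function $\rho$.
Put $\omega:=\rho\circ\sigma$ and $\Lambda:=\{G(S):S\in L\}$.
\begin{enumerate}\setlength\itemsep{0.2em}
\item Suppose that $|G(S)|$, and the number of elements of each rank below $S$,
depend only on $\rho(S)$. This holds in particular if $\sigma$ is regular. Then
$\Lambda$ is layered and $\mP(\omega)=\mP(\omega_\Lambda)$. Moreover, this
partition is induced by a surjective regular support.
\item If $\sigma$ is surjective, then
$$\omega\text{ is reflexive}\iff\sigma\text{ is regular}\iff
\Lambda\text{ is layered}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that the support of a layered lattice is regular. The order of a
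member depends only on its rank. The number of elements of a given rank in an
interval depends only on the ranks of its endpoints, since this holds in each
layer. The condition on the M\"obius function follows by induction, as in
\cite[Proposition~18]{rav}.

1. Write $|G(S)|=\gamma(\rho(S))$. From $|G(S)|=\sum_{R\le S}|\sigma^{-1}(R)|$
we see by induction that $|\sigma^{-1}(S)|$ depends only on $\rho(S)$. Hence so
does the $\omega$-distribution of $G(S)$.

The map $S\mapsto G(S)$ is a lattice homomorphism onto $\Lambda$. If
$S\le T$ and $G(S)\subseteq G(R)\subseteq G(T)$, then
$G(R)=G((R\vee S)\wedge T)$. So a covering pair of $L$ is mapped to a covering
pair or to a single member. It follows that the rank of $G(S)$ in $\Lambda$ is
$\phi(\rho(S))$, where
$$\phi(s):=|\{1\le i\le s:\gamma(i)>\gamma(i-1)\}|.$$
As $\sigma_\Lambda(g)=G(\sigma(g))$, we get $\omega_\Lambda=\phi\circ\omega$.
Every non-zero $s\in\omega(G)$ satisfies $\gamma(s)>\gamma(s-1)$. So $\phi$ is
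injective on $\omega(G)$, and $\mP(\omega)=\mP(\omega_\Lambda)$.

Suppose that $G(S)$ and $G(T)$ have the same rank in $\Lambda$, with
$\rho(S)\le\rho(T)$. Choose $S'\ge S$ with $\rho(S')=\rho(T)$. Then
$G(S')=G(S)$, and so $G(S)$ and $G(T)$ have the same distribution. By Lemma
\ref{layered}, $\Lambda$ is layered.

The support of a layer fails to be surjective in only two cases. The first is
rank type with $k>m$, where we use row spaces in place of column spaces. The
second is net type when the $t$ subgroups cover $B$, where we use the lattice
$\{0,B\}$. In both cases we obtain a layer with surjective support and the same
weight. These replacements do not change the partition of $G$.

2. If $\sigma$ is surjective, then $G(S)\subseteq G(T)$ implies $S\le T$. So we
may identify $L$ with $\Lambda$ and $\sigma$ with $\sigma_\Lambda$. If $\omega$
is reflexive, then $\rho$ is equitable by Theorem \ref{main}, and $\Lambda$ is
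layered by part~1. If $\Lambda$ is layered, then $\sigma$ is regular, as noted
above. If $\sigma$ is regular, then $\omega$ is reflexive by Proposition
\ref{suff}.
\end{proof}

\begin{remark}
In Example \ref{exposet} the lattice is distributive, so only layers of Hamming
type can occur. Hence the poset weight is reflexive if and only if $\Omega$ is
hierarchical and $h_x$ is constant on each level. This recovers the solution of
Gluesing-Luerssen's conjecture given in \cite{xkh1}.
\end{remark}

\section{Weighted Poset Metrics}\label{s:poset}

In this section we apply Theorem \ref{main} to a labelling other than the rank.
We work in Example \ref{exposet}. Fix $p:\Omega\to\R_{>0}$, and label an ideal
$I$ by $w(I):=\sum_{x\in I}p(x)$. This labelling is increasing, and
$\omega=w\circ\sigma$ is the \textbf{weighted poset weight} of Hyun, Kim and
Park \cite{hkp}.

\begin{theorem}\label{wposet}
The weighted poset weight is reflexive if and only if, for all ideals $I,J$ with
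$w(I)=w(J)$, some automorphism of $\Omega$ that preserves $p$ and $x\mapsto h_x$
maps $I$ to $J$.
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 3.1]{xkh2} has two parts. Ideals of equal weight
must be related by an automorphism preserving $p$, which is called the unique
decomposition property. Moreover $h_x=h_y$ whenever $x,y$ have the same height
and $p(x)=p(y)$. This clearly implies the condition of Theorem \ref{wposet}. It
is also implied by it: given such $x$ and $y$, compare the two ideals obtained
by adding $x$, or $y$, to the set of all elements of smaller height. Thus the
``if'' part of Theorem \ref{wposet} is due to \cite{xkh2}, where the ``only if''
part is proved for hierarchical $\Omega$ and integer-valued $p$.
\end{remark}

We prepare the proof with three lemmas, in all of which \emph{$w$ is assumed to
be equitable}.

\begin{notation}
Let $\Omega_1,\dots,\Omega_N$ be the level sets of $x\mapsto w(\gen x)$, in
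increasing order of the value. We call the indices \textbf{colours}. If $x<y$,
then $x$ has a smaller colour than $y$. The \textbf{content} of
$A\subseteq\Omega$ is the vector $c(A):=(|A\cap\Omega_i|)_{i}$.
\end{notation}

\begin{lemma}\label{content}
The functions $p$ and $h$ are constant on each $\Omega_i$, and two ideals have
the same label if and only if they have the same content.
\end{lemma}

\begin{proof}
The number $d(I)$ of ideals contained in $I$ depends only on $w(I)$. An ideal
$I$ is principal if and only if it has a largest proper subideal, that is, if
and only if it contains an ideal $J$ with $d(J)=d(I)-1$. By equitability, this
property depends only on $w(I)$. So the ideals $\gen x$ with $x\in\Omega_i$ form
a whole level set of $w$. Counting those contained in $I$ shows that $w(I)$
determines $c(I)$.

For $x,y\in\Omega_i$, the ideals $\gen x$ and $\gen y$ therefore have the same
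content. They also have the same sum of the values of $p$, and the same product
of the values of $h$, namely $|G(\gen x)|$. Induction on $i$ gives $p(x)=p(y)$
and $h_x=h_y$. In particular $c(I)$ determines $w(I)$.
\end{proof}

\begin{lemma}\label{shadow}
Let $Y$ be an antichain that is a union of colour classes. For $A\subseteq Y$,
the contents of the ideal and of the filter generated by $A$ depend only on
$c(A)$.
\end{lemma}

\begin{proof}
Let $K$ be the complement of the filter generated by $Y$. Then $K\cup A$ is an
ideal of content $c(K)+c(A)$. By equitability and Lemma \ref{content}, the set
of contents of its subideals depends only on $c(A)$. Among the subideals whose
content agrees with $c(A)$ in the colours of $Y$, the least one is $\gen A$. So
$c(\gen A)$ depends only on $c(A)$. Since equitability controls the counts in
both directions, the same argument applies to the complements of ideals, which
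are the filters.
\end{proof}

Call two colours $i<k$ \textbf{linked} if the order relation between $\Omega_i$
and $\Omega_k$ is neither empty nor complete.

\begin{lemma}\label{links}
The following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item If $i<k$ are linked, then $|\Omega_i|=|\Omega_k|\ge2$, and there is a
bijection $\phi:\Omega_k\to\Omega_i$ such that either
$\gen z\cap\Omega_i=\{\phi(z)\}$ for all $z\in\Omega_k$, or
$\gen z\cap\Omega_i=\Omega_i\setminus\{\phi(z)\}$ for all $z\in\Omega_k$.
\item If $i<j<k$ and $i$ is linked to both $j$ and $k$, then $j$ and $k$ are
linked.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $x\in\Omega_i$ let $B_x:=\{z\in\Omega_k:z>x\}$. By Lemma \ref{shadow},
all the $B_x$ have the same size $b$, and for $A\subseteq\Omega_k$ the number of
$x$ with $B_x\cap A=\emptyset$ depends only on $|A|$. By inclusion--exclusion,
every $b$-subset of $\Omega_k$ equals $B_x$ for the same number $\lambda\ge1$ of
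elements $x$. As the colours are linked, $0<b<|\Omega_k|$. Therefore
$$|\Omega_i|=\lambda\binom{|\Omega_k|}{b}\ge|\Omega_k|\ge2.$$
The dual argument gives $|\Omega_k|\ge|\Omega_i|$. So $\lambda=1$ and
$b\in\{1,|\Omega_k|-1\}$, which is the claim.

2. Every element of $\Omega_i$ lies below some element of $\Omega_j$. If the
relation between $\Omega_j$ and $\Omega_k$ were complete, so would be the one
between $\Omega_i$ and $\Omega_k$. Suppose that it is empty. By Lemma
\ref{shadow}, the size of $(\gen y\cup\gen z)\cap\Omega_i$ is the same for all
$y\in\Omega_j$ and $z\in\Omega_k$. But in each of the cases of part 1, this size
changes by one according to whether or not $y$ and $z$ correspond to the same
element of $\Omega_i$. Both possibilities occur, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wposet}]
If the condition holds, then the level sets of $w$ are the orbits of a group
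that preserves $|G(I)|$, and Proposition \ref{suff} applies.

Conversely, let $\omega$ be reflexive. Then $w$ is equitable by Theorem
\ref{main}. Put $\Omega_{\le k}:=\Omega_1\cup\dots\cup\Omega_k$, and let
$\Aut_k$ be the group of colour-preserving automorphisms of this poset. We show
by induction on $k$ that $\Aut_k$ is transitive on the ideals of
$\Omega_{\le k}$ of any given content. The case $k=0$ is trivial, and the case
$k=N$ proves the theorem by Lemma \ref{content}.

We first observe that, for every $j$, each $\alpha\in\Aut_{j-1}$ extends to an
element of $\Aut_j$. The ideals $z^-:=\gen z\setminus\{z\}$ with $z\in\Omega_j$
have a common content $c_0$. For an ideal $J$ of content $c_0$, the elements
$z\in\Omega_j$ with $z^-=J$ correspond to the ideals obtained from $J$ by adding
one element of colour $j$. By equitability their number does not depend on $J$.
Since $\alpha$ permutes the ideals of content $c_0$, we can extend it to
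$\Omega_j$ so that $\alpha(z)^-=\alpha(z^-)$.

Now let $I,J\subseteq\Omega_{\le k}$ be ideals of equal content. By the
induction hypothesis and the observation, we may assume that they meet
$\Omega_{\le k-1}$ in the same ideal $I_0$. Then $I\setminus I_0$ and
$J\setminus I_0$ are subsets of equal size of
$Z:=\{z\in\Omega_k:z^-\subseteq I_0\}$. So it suffices to find, for distinct
$z,z'\in Z$, an element of $\Aut_k$ that stabilizes $I_0$ and acts on $\Omega_k$
as the transposition $(z\ z')$.

Define colours $k=k_0>k_1>\dots>k_s$, where $k_{u+1}$ is the largest colour
below $k_u$ that is linked to it, and $k_s$ is linked to no smaller colour. We
claim that a colour $j<k$ outside this sequence is linked to no $k_u<j$.
Otherwise, take the largest such $k_u$. Then $u\ge1$, and $j$ is linked to
$k_{u-1}$ by part~2 of Lemma \ref{links}. If $j>k_{u-1}$ this contradicts the
choice of $k_u$, and if $j<k_{u-1}$ it contradicts the definition of $k_u$.

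Transport $z,z'$ along the bijections of Lemma \ref{links} to pairs
$z_u,z_u'\in\Omega_{k_u}$. In both cases of that lemma, each pair lies in the
ideal generated by the previous one. So $z_u,z_u'\in I_0$ for $u\ge1$. As $k_s$
is linked to no smaller colour, the transposition $(z_s\ z_s')$ belongs to
$\Aut_{k_s}$. Extend it one colour at a time to an element of $\Aut_k$. On the
colours outside the sequence use the identity, which the claim permits. On the
colours of the sequence use the observation above. An automorphism commutes with
the bijections of Lemma \ref{links}, so the result acts on each $\Omega_{k_u}$
as $(z_u\ z_u')$. It moves nothing else, and therefore it stabilizes $I_0$.
\end{proof}

When all the $H_x$ are $\F_q$-vector spaces, part \ref{m6} of Theorem \ref{main}
shows that the condition of Theorem \ref{wposet} is also necessary and
sufficient for the $\omega$-distribution of a linear code to determine the
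$\omega^*$-distribution of its dual.

\end{document}
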